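\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[mathscr]{eucal}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\RHom}{\on{RHom}}
\newcommand{\Ext}{\on{Ext}}
\newcommand{\stab}{\on{stab}}
\newcommand{\Spc}{\on{Spc}}
\newcommand{\Proj}{\on{Proj}}
\newcommand{\supp}{\on{supp}}
\newcommand{\thick}{\on{thick}}
\newcommand{\cone}{\on{cone}}
\newcommand{\Tot}{\on{Tot}}
\newcommand{\catI}{\mathscr{I}}
\newcommand{\catL}{\mathscr{L}}
\newcommand{\catP}{\mathscr{P}}
\newcommand{\catS}{\mathscr{S}}
\newcommand{\frakp}{\mathfrak{p}}
\newcommand{\frakq}{\mathfrak{q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\sbull}{{\scriptscriptstyle\bullet}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
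\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{question}{Question}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[One-sided ideals in finite tensor categories]{Undecidability of the classification of one-sided ideals in finite tensor categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over every field, we exhibit finite-dimensional Hopf algebras with finitely generated cohomology whose two-sided thick $\otimes$-ideals are classified by cohomological support, but whose one-sided thick $\otimes$-ideals are classified by no topological space. The smallest has dimension $64$. The derived category of any finite poset maps to the stable category of one of these Hopf algebras in such a way that distinct thick subcategories generate distinct left ideals, all supported at a single closed point. We deduce that, for one fixed Hopf algebra, membership in one fixed principal left ideal is algorithmically undecidable. This settles, in the negative, the extension to finite tensor categories of a question of Negron--Pevtsova.
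\end{abstract}

\maketitle

\section*{Introduction}

A ring theorist who has just listed the two-sided ideals of a noncommutative ring knows better than to try the left ideals next. Tensor triangular geometers have so far had reason to be more optimistic.

For a finite group, or a finite group scheme, the thick $\otimes$-ideals of the stable module category correspond to the specialization-closed subsets of the projective spectrum of the cohomology ring \cite{BCR97,FP07}. Balmer \cite{Bal05} showed that in any tensor triangulated category the radical ideals are governed by a topological space, and his spectrum was carried over to noncommutative tensor products by Buan--Krause--Solberg \cite{BKS07} and Nakano--Vashaw--Yakimov \cite{NVY22}. For two-sided ideals, De Deyn--Miller \cite[Theorem A]{DDM25} recently completed the general picture: the semiprime ones always form the lattice of open subsets of a space. For the stable category of a finite tensor category, Nakano--Vashaw--Yakimov conjecture that the spectrum can be read off from cohomology \cite[Conjecture E]{NVY24}.

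One-sided ideals have behaved just as well in the finite tensor categories where they are understood. Benson--Witherspoon \cite{BW14} classified them by support varieties for their smash coproducts, and \cite{NVY22} develops a general method for proving such classifications. Negron--Pevtsova asked whether cohomological support classifies the one-sided ideals for the coordinate algebra of a finite group scheme \cite[Question 11.1]{NP23}, and De Deyn--Miller proved that it does \cite[Theorem D]{DDM25}. The latter authors caution that, in an arbitrary monoidal triangulated category, two-sided data cannot be expected to determine the one-sided ideals, and they end by calling for a notion of support suited to this problem. For a finite-dimensional Hopf algebra with finitely generated cohomology, cohomological support is the obvious candidate.

\begin{question}
Let $H$ be a finite-dimensional Hopf algebra with finitely generated cohomology.
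\begin{enumerate}
\item Does cohomological support classify the one-sided thick $\otimes$-ideals of $\stab(H)$?
\item If not, does some other topological space classify them?
\item If not, can one at least decide when two modules generate the same one-sided thick $\otimes$-ideal?
\end{enumerate}
\end{question}

We show that all three answers are \textbf{no}, over every field. Our examples form a sequence of Hopf algebras $H_n$ of dimension $2^{4n+2}$, for $n\geq 1$. Their simple modules are one-dimensional, and away from characteristic two they are pointed. Their two-sided theory is as good as that of a finite group.

\begin{mainthm}[Theorem \ref{thm:twosided}]\label{thm:A}
The Hopf algebra $H_n$ has finitely generated cohomology. Its left and right cohomological supports agree, and they induce a bijection between the two-sided thick $\otimes$-ideals of $\stab(H_n)$ and the specialization-closed subsets of $\Proj\Ext^\sbull_{H_n}(k,k)$. The conjecture of Nakano--Vashaw--Yakimov holds for $H_n$.
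\end{mainthm}

In particular, exactly one nonzero two-sided ideal is supported at any given closed point. For left ideals, a single point can conceal the derived category of an arbitrary finite poset. We write $\langle\catS\rangle_l$ for the thick left $\otimes$-ideal generated by a collection of objects $\catS$.

\begin{mainthm}[Theorem \ref{thm:embedding} and Corollary \ref{cor:nondistributive}]\label{thm:B}
There is a closed point $\frakp$ of $\Proj\Ext^\sbull_{H_n}(k,k)$ with the following property. For every poset $P$ with at most $n$ elements there is an exact functor $\Phi\colon D^b(P)\to\stab(H_n)$ such that:
\begin{enumerate}
\item $\supp(\Phi X)=\{\frakp\}$ for every $X\neq 0$;
\item for every object $X$ and collection of objects $\catS$ in $D^b(P)$,
\[\Phi X\in\langle\Phi\catS\rangle_l\iff X\in\thick(\catS).\]
\end{enumerate}
Moreover, for every $n\geq1$ the lattice of thick left $\otimes$-ideals of $\stab(H_n)$ is not distributive. Hence it is not the lattice of open, Thomason, or specialization-closed subsets of any topological space.
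\end{mainthm}

Non-distributive lattices are known to occur for arbitrary thick subcategories of stable module categories, by work of Gratz--Stevenson \cite[Example 8.8]{GS26} related to the vanishing phenomena of \cite{BCRo90}, and for ideals in non-rigid tensor triangulated categories, by work of Verasdanis \cite{Ver26}. To our knowledge, the $64$-dimensional Hopf algebra $H_1$ provides the first example among the one-sided ideals of a finite tensor category.

A non-distributive lattice may still be perfectly computable, so one could hope for a classification of some other kind. Our main theorem rules this out.

\begin{mainthm}[Theorem \ref{thm:undecidable}]\label{thm:C}
There is an integer $n$ such that, over every field, $H_n$ has a finite-dimensional module $Y$ with the following property. No algorithm decides whether a module $M$, given by matrices over the prime field, lies in $\langle Y\rangle_l$. Nor does any algorithm decide whether $\langle M\rangle_l=\langle Y\rangle_l$. Both statements persist if one only allows inputs with $\supp(M)=\supp(Y)=\{\frakp\}$.
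\end{mainthm}

Thus no notion of support which can be effectively computed and compared classifies one-sided ideals, even for a single Hopf algebra over $\bbQ$ or over a finite field. Along the way we obtain a new kind of failure of the tensor product property, see Corollary \ref{cor:tpp}. We stress that we neither prove nor disprove the two-sided conjecture of \cite{NVY24} in general. Our results show that it cannot be proved by first classifying one-sided ideals by their supports.

The mechanism is simple. The algebra $H_1$ contains two square-zero elements, $d$ and $d-z$, which determine the same point of the cohomological spectrum, and yet a module can be free over one and not over the other. Tensoring on the right with a suitable simple module exchanges the two elements, whereas tensoring on the left preserves freeness over each of them. Left ideals therefore remember a distinction that cohomology forgets. In $H_n$ there are $2^n$ such elements, and they behave like the vertices of a commutative cube.

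Several ingredients are borrowed. The proof of Theorem \ref{thm:A} adapts the reduction to exterior algebras of Carlson--Iyengar \cite{CI15}, using normal regular sequences in the manner of Negron--Pevtsova \cite{NP23b,NP23}. The functor with which we detect left ideals combines Carlson's rank varieties \cite{Car83} with the Bernstein--Gelfand--Gelfand correspondence \cite{BGG78}. The idea of encoding finite presentations in localizations of finite-dimensional algebras goes back to Neeman--Ranicki--Schofield \cite{NRS04}.

\subsection*{Organization}
Section \ref{sec:prelim} recalls cohomological support and representations of posets. In Section \ref{sec:hopf} we construct the Hopf algebras $H_n$, and in Section \ref{sec:twosided} we prove Theorem \ref{thm:A}. Section \ref{sec:onesided} is the heart of the paper: it constructs $\Phi$, together with a functor which recovers $X$ from $\Phi X$. It depends on Section \ref{sec:twosided} only for the statement about supports. Finally, Section \ref{sec:applications} treats distributivity, the tensor product property, and Theorem \ref{thm:C}.

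\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is an arbitrary field. Modules over finite-dimensional Hopf algebras are finite-dimensional left modules.

\subsection{Ideals and cohomological support}
Let $H$ be a finite-dimensional Hopf algebra. Its stable category $\stab(H)$ is the Verdier quotient of the bounded derived category $D^b(H)$ by the perfect complexes \cite{Ric89}. By a \emph{left ideal} of either category we mean a thick subcategory closed under $V\otimes-$ for all modules $V$. By induction on length, it suffices to check this for simple $V$. Right and two-sided ideals are defined likewise. Duality exchanges left and right ideals, so all our results have right-handed versions.

The cohomology ring $R=\Ext^\sbull_H(k,k)$ acts on $\Ext^\sbull_H(M,M')$ in two ways, through $-\otimes M'$ and through $M'\otimes-$. One says that $H$ has \emph{finitely generated cohomology} if $R$ is a finitely generated algebra and all these $R$-modules are finitely generated. The supports of $\Ext^\sbull_H(M,M)$ for the two actions are then closed subsets $\supp^r(M)$ and $\supp^l(M)$ of $\Proj R$. If $W\subseteq\Proj R$ is specialization-closed, then $\{M\mid\supp^r(M)\subseteq W\}$ is a right ideal and $\{M\mid\supp^l(M)\subseteq W\}$ is a left ideal.

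\begin{proposition}[{see \cite[Section 2]{BPW}}]\label{prop:support}
Suppose $H$ has finitely generated cohomology. Each of the two supports has the following properties.
\begin{enumerate}
\item The support of $M$ is the union of the supports of the $R$-modules $\Ext^\sbull_H(M,V)$ for $V$ simple. It is empty if and only if $M$ is projective.
\item For a homogeneous $r\in R$ of positive degree, the support of $\cone(r)$ is the zero locus of $r$. Every closed subset of $\Proj R$ is the support of a module.
\end{enumerate}
\end{proposition}

\subsection{Representations of posets}\label{subsec:posets}
A \emph{representation} of a finite poset $P$ is a covariant functor $N$ from $P$ to vector spaces. We write $D(P)$ for the unbounded derived category of all representations, and $D^b(P)$ for the bounded derived category of finite-dimensional ones. The indecomposable projective $F_p$ is the subrepresentation of the constant representation supported on $\{q\mid q\geq p\}$. It satisfies $\Hom(F_p,N)=N_p$, and for $p\leq q$ we have an inclusion $F_q\subseteq F_p$.

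Since the global dimension is finite, $D^b(P)$ is the homotopy category of bounded complexes of finite sums of the $F_p$, and it consists of the compact objects of $D(P)$. By \cite[Lemma 2.2]{Nee92}, if $\catS\subseteq D^b(P)$, then the localizing subcategory of $D(P)$ generated by $\catS$ meets $D^b(P)$ in $\thick(\catS)$.

Let $Q_n$ be the poset of subsets of $[n]=\{1,\dots,n\}$. If $P$ has at most $n$ elements, we view it as a full subposet of $Q_n$ via $p\mapsto\{q\mid q\leq p\}$. Sending $F_p$ to the projective representation of $Q_n$ at the same element defines an exact functor
\[\iota\colon D^b(P)\to D^b(Q_n).\]
Restriction to $P$ is an exact left inverse of $\iota$. Hence $\iota X\in\thick(\iota\catS)$ if and only if $X\in\thick(\catS)$.

\section{A family of Hopf algebras}\label{sec:hopf}

\subsection{The algebras}
Fix $n\geq1$. Let $G=(\bbZ/2)^{n+1}$, with basis $\epsilon_0,\dots,\epsilon_n$, and write $a_0,\dots,a_n$ for the coordinates of $a\in G$. An element of degree $a$ in a $G$-graded space is \emph{even} or \emph{odd} according to $a_0$. Two homogeneous elements \emph{supercommute} if they anticommute when both are odd, and commute otherwise.

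\begin{definition}
Let $U$ be the $G$-graded algebra with generators $x_i,y_i,z_i$ for $1\leq i\leq n$, and $d$, of degrees
\[|x_i|=\epsilon_i,\qquad|y_i|=\epsilon_0+\epsilon_i,\qquad|z_i|=|d|=\epsilon_0.\]
The relations are that $x_i,y_i,z_i$ supercommute with $x_j,y_j,z_j$ for $i\neq j$, and that
\begin{align}
x_iy_i+y_ix_i&=z_i,&z_ix_i&=x_iz_i,&z_iy_i&=y_iz_i,\label{eq:rel1}\\
dx_i&=x_id,&dy_i+y_id&=z_iy_i,&dz_i+z_id&=z_i^2.\label{eq:rel2}
\end{align}
We put $c=3n+1$ and list the generators as
\[(u_1,\dots,u_c)=(z_1,\dots,z_n,y_1,\dots,y_n,x_1,\dots,x_n,d).\]
\end{definition}

\begin{lemma}\label{lem:pbw}
The monomials $u_1^{m_1}\cdots u_c^{m_c}$ form a basis of $U$, and the squares $u_j^2$ are central. The same holds with $\bbZ$ in place of $k$.
\end{lemma}
\begin{proof}
For a single index $i$, the relations \eqref{eq:rel1} define an Ore extension $U^{(i)}$ of the polynomial ring $k[z_i,y_i]$ by $x_i$, in which $z_i$, $y_i^2$ and $x_i^2$ are central. Let $\sigma$ be the parity automorphism. Let $\delta_i$ vanish on the even part of $U^{(i)}$ and be multiplication by $z_i$ on the odd part. As $z_i$ is central and odd, we have $\delta_i(ab)=\delta_i(a)b+\sigma(a)\delta_i(b)$ and $\delta_i^2=0$.

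Let $U'$ be the tensor product of the superalgebras $U^{(i)}$. The $\delta_i$ extend to anticommuting odd $\sigma$-derivations of $U'$. Their sum $\delta$ therefore satisfies $\delta^2=0$ and $\delta\sigma=-\sigma\delta$. The relations \eqref{eq:rel2} say that $U$ is the Ore extension $U'[d;\sigma,\delta]$, that is, $da=\sigma(a)d+\delta(a)$ for $a\in U'$. This gives the basis and shows that $d^2$ is central. The other squares are even, central in $U'$, and killed by $\delta$.
\end{proof}

Put $A=U/(u_1^2,\dots,u_c^2)$. The square-free ordered monomials form a basis of $A$. Give the $x_i$ weight $0$ and the other generators weight $1$. The relations are homogeneous, and the part of weight zero is $k[x_1,\dots,x_n]/(x_1^2,\dots,x_n^2)$. Hence the augmentation ideal $A^+$ is nilpotent, and $A$ is local.

\begin{definition}
Let $H=H_n$ be the smash product of $A$ with the algebra $k^G$ of functions on $G$. Explicitly, we adjoin to $A$ commuting idempotents $e_0,\dots,e_n$ such that, for $u\in A$ of degree $a$,
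\[e_iu=ue_i\ \text{ if }a_i=0,\qquad e_iu=u(1-e_i)\ \text{ if }a_i=1.\]
We put $g_i=1-2e_i$.
\end{definition}

Thus $\dim H=2^{4n+2}$. An $H$-module is the same as a $G$-graded $A$-module, with $e_i$ projecting onto the degrees $a$ with $a_i=1$. The simple modules are the one-dimensional modules $k_a$ concentrated in degree $a\in G$, and we write $k=k_0$.

\subsection{The coproduct}

\begin{proposition}\label{prop:hopf}
The algebra $H$ is a Hopf algebra. Its counit kills all the $u_j$ and $e_i$, and its coproduct is given by
\begin{align*}
\Delta(e_i)&=e_i\otimes1+g_i\otimes e_i,\\
\Delta(x_i)&=x_i\otimes g_i+1\otimes x_i,\\
\Delta(y_i)&=y_i\otimes1+g_0\otimes y_i,\\
\Delta(z_i)&=z_i\otimes g_i+g_0\otimes z_i+2y_i\otimes x_i,\\
\Delta(d)&=d\otimes1+g_0\otimes d+\sum_{i=1}^n(y_i\otimes x_i-z_i\otimes e_i).
\end{align*}
\end{proposition}
\begin{proof}
By Lemma \ref{lem:pbw}, $H$ is the base change of a ring which is free over $\bbZ$, and the formulas have integer coefficients. So it suffices to verify the bialgebra axioms for $k=\bbQ$.

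Put $d'=d-\frac12\sum_iz_i$, and use \eqref{eq:rel1} as the definition of $z_i$. Then $A$ is generated by the $x_i$, the $y_i$ and $d'$, subject to the following relations:
\begin{enumerate}[label=(\roman*)]
\item $x_i^2=y_i^2=d'^2=0$;
\item any two distinct generators supercommute, except for the pairs $\{x_i,y_i\}$;
\item $z_i^2=0$.
\end{enumerate}
Indeed, (i) forces $z_i$ to commute with $x_i$ and $y_i$, the relations \eqref{eq:rel2} say that $d'$ supercommutes with $x_i,y_i,z_i$, and $d^2=d'^2+\frac14\sum_iz_i^2$. We obtain $H$ by adjoining commuting involutions $g_i$ with $g_iu=(-1)^{a_i}ug_i$ for $u$ of degree $a$.

Declare the $g_i$ to be grouplike, define $\Delta(x_i)$ and $\Delta(y_i)$ as stated, and put $\Delta(d')=d'\otimes1+g_0\otimes d'$. The relations involving the $g_i$ are clearly preserved. So are (i) and (ii): the mixed terms cancel because $g_0$ anticommutes with the $y_j$ and $d'$, while for $i\geq1$ the element $g_i$ anticommutes with $x_i$ and $y_i$, and in each case it commutes with the remaining generators. Expanding $\Delta(x_i)\Delta(y_i)+\Delta(y_i)\Delta(x_i)$ gives the stated formula for $\Delta(z_i)$. Its three terms square to zero and pairwise anticommute, so (iii) is preserved. The formulas for $\Delta(e_i)$ and $\Delta(d)$ follow. Coassociativity and counitality hold because the generators are grouplike or skew-primitive.

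Now let $k$ be arbitrary. The kernel $J$ of the bialgebra map $H\to k^G$ is generated by $A^+$, hence nilpotent. So $\Hom_k(H,J)$ is a nilpotent ideal of the convolution algebra $\Hom_k(H,H)$. Modulo this ideal the identity becomes the projection $H\to k^G$, which is convolution invertible because $k^G$ is a Hopf algebra. Hence the identity is convolution invertible, which is to say that $H$ has an antipode.
\end{proof}

\begin{remark}
If $\on{char}k\neq2$, the presentation in the proof shows that $H$ is pointed. It is in fact a familiar object, namely a bosonization of a Nichols algebra of Cartan type $A_2\times\dots\times A_2\times A_1$ at $q=-1$. Over the complex numbers, finite generation of its cohomology is a special case of \cite{AAPW22}.
\end{remark}

\subsection{Twists}
For $0\leq i\leq n$, let $\gamma_i$ be the automorphism of $U$ acting by $(-1)^{a_i}$ in degree $a$. For $1\leq i\leq n$, define
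\[\tau_i(x_i)=-x_i,\qquad\tau_i(z_i)=-z_i,\qquad\tau_i(d)=d-z_i,\]
and let $\tau_i$ fix the other generators. Substitution into the relations shows that $\tau_i$ is an involutive automorphism of $U$, and that $(d-z_i)^2=d^2$. Let $\Theta$ be the group generated by the $\gamma_i$ and the $\tau_i$. It preserves the grading, fixes every $u_j^2$, and preserves every ideal $(u_1,\dots,u_j)$. Put $U_j=U/(u_1,\dots,u_j)$.

A \emph{twist} of a graded module is obtained by restricting along an element of $\Theta$ and shifting the $G$-grading.

\begin{lemma}\label{lem:twists}\hfill
\begin{enumerate}
\item The functors $k_a\otimes-$ and $-\otimes k_a$ on $H$-modules are twists. Up to isomorphism, every twist is a composite of such functors.
\item For $1\leq j\leq c$, the element $u_j$ is a non-zero-divisor in $U_{j-1}$, and there is a $\theta\in\Theta$ with $bu_j=u_j\theta(b)$ for all $b\in U_{j-1}$.
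\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Proposition \ref{prop:hopf}, $k_a\otimes-$ restricts along $\gamma_0^{a_0}$ and shifts by $a$. Likewise $-\otimes k_{\epsilon_0}$ is a shift, and for $i\geq1$ the functor $-\otimes k_{\epsilon_i}$ restricts along $\tau_i$ and shifts by $\epsilon_i$. Finally, restriction along $\gamma_i$ is isomorphic to the identity via the action of $g_i$.

(b) For $z_i$ we may take $\theta=\gamma_0\gamma_i\tau_i$, as one checks on generators; note that $dz_i=z_i(z_i-d)$. In $U_n$ the remaining generators commute up to sign, so it suffices to see that $\Theta$ induces every change of signs on them. Indeed, $\tau_i$ changes only the sign of $x_i$, the automorphism $\gamma_i\tau_i$ only that of $y_i$, and $\gamma_0\prod_{i\geq1}\gamma_i\tau_i$ only that of $d$. It now follows from Lemma \ref{lem:pbw}, by induction on $j$, that the ordered monomials in $u_j,\dots,u_c$ form a basis of $U_{j-1}$. Hence $u_j$ is a non-zero-divisor.
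\end{proof}

\section{Two-sided ideals}\label{sec:twosided}

In this section modules and dg modules carry a $G$-grading, and $\Ext$ is computed in graded modules, unless we say otherwise.

\subsection{The cohomology ring}
For a set $\Sigma$ of generators of $U$, form the Koszul dg algebra
\[K_\Sigma=U\otimes{\textstyle\bigwedge}(\eta_u\mid u\in\Sigma),\qquad\partial\eta_u=u^2.\]
Here $\eta_u$ commutes with $U$, and has cohomological degree $-1$ and $G$-degree $0$. By Lemma \ref{lem:pbw}, $K_\Sigma$ is quasi-isomorphic to $U/(u^2\mid u\in\Sigma)$. When $\Sigma$ consists of all the generators we write $K$ for $K_\Sigma$, and we identify $D^b(H)$ with the derived category of dg $K$-modules with finite-dimensional cohomology. The group $\Theta$ acts on $K$, fixing the $\eta_u$.

Killing all the generators of $U$ gives a $\Theta$-invariant map of dg algebras
\[K\to\Lambda:={\textstyle\bigwedge}(\eta_{u_1},\dots,\eta_{u_c}),\]
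where $\Lambda$ has zero differential. The ring $S=\Ext^\sbull_\Lambda(k,k)$ is a polynomial ring on the classes $\chi_u$ defined by the exact triangles
\begin{equation}\label{eq:chi}
k[1]\longrightarrow{\textstyle\bigwedge}(\eta_u)\longrightarrow k\xrightarrow{\ \chi_u\ }k[2].
\end{equation}
Restriction gives a ring homomorphism $S\to R=\Ext^\sbull_H(k,k)$.

\begin{lemma}\label{lem:surjective}
The map $S\to R$ is surjective.
\end{lemma}
\begin{proof}
Put $R_\Sigma=\Ext^\sbull_{K_\Sigma}(k,k)$. The triangles \eqref{eq:chi} define classes $\chi_u\in R_\Sigma$ for $u\in\Sigma$, compatibly with restriction. We show that they generate $R_\Sigma$ whenever $\Sigma$ contains $\Sigma_0=\{x_i,y_i\mid1\leq i\leq n\}$.

First let $\Sigma=\Sigma_0$. Then $K_\Sigma$ is quasi-isomorphic to $\bar U=B[d;\sigma,\delta]$, where $B$ is the tensor product of the superalgebras $k\langle x_i,y_i\rangle/(x_i^2,y_i^2)$. Each factor is a quadratic monomial algebra, and in ungraded modules its Ext algebra is $k\langle\xi_{x_i},\xi_{y_i}\rangle/(\xi_{x_i}\xi_{y_i},\xi_{y_i}\xi_{x_i})$. By the K\"unneth formula for twisted tensor products \cite{BO08}, the ungraded Ext algebra of $B$ is spanned by the monomials
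\[\xi_{v_1}^{m_1}\cdots\xi_{v_n}^{m_n},\qquad v_i\in\{x_i,y_i\}.\]
The $G$-degree of such a monomial has $i$th coordinate $m_i$ modulo $2$. If this degree is $0$ or $\epsilon_0$, then all the $m_i$ are even, and the degree is $0$. Therefore $\Ext^\sbull_B(k_{\epsilon_0},k)=0$, and $\Ext^\sbull_B(k,k)$ is generated by the classes $\xi_u^2$ for $u\in\Sigma_0$. The exact sequence
\[0\longrightarrow\bar U\otimes_Bk_{\epsilon_0}\xrightarrow{\ d\ }\bar U\otimes_Bk\longrightarrow k\longrightarrow0,\]
whose middle term is $k[d]$, now shows that restriction $R_{\Sigma_0}\to\Ext^\sbull_B(k,k)$ is injective. For $u\in\Sigma_0$, killing all the other generators shows that $\chi_u$ is inflated from $k[u]\otimes\bigwedge(\eta_u)\simeq k[u]/(u^2)$, where it spans $\Ext^2(k,k)$. So $\chi_u$ restricts to a nonzero multiple of $\xi_u^2$. This proves the claim for $\Sigma_0$.

For $u\in\Sigma\setminus\Sigma_0$ we have $\bigwedge(\eta_u)=K_\Sigma\otimes^{\mathbf L}_{K_{\Sigma\setminus u}}k$. Applying $\Hom(-,k[m])$ to \eqref{eq:chi} yields exact sequences
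\[R^{m-2}_\Sigma\xrightarrow{\ \chi_u\ }R^m_\Sigma\longrightarrow R^m_{\Sigma\setminus u}.\]
The claim follows by induction on the size of $\Sigma$ and on $m$.
\end{proof}

\subsection{The classification}
For $M\in D^b(H)$, put $LM=\Lambda\otimes^{\mathbf L}_KM$.

\begin{lemma}\label{lem:sameideal}
The dg module $LM$ has finite-dimensional cohomology. Its restriction to $K$ generates the same two-sided ideal of $D^b(H)$ as $M$.
\end{lemma}
\begin{proof}
Put $K_j=U_j\otimes_UK$, so that $K_0=K$ and $K_c=\Lambda$. Let $M'$ be a dg $K_{j-1}$-module with finite-dimensional cohomology, and let $M''$ be $K_j\otimes^{\mathbf L}_{K_{j-1}}M'$, viewed again as a dg $K_{j-1}$-module. By Lemma \ref{lem:twists}(b), tensoring with the bimodule $u_jK_{j-1}$ is a twist, say $t$. The filtration $u_j^2K_{j-1}\subseteq u_jK_{j-1}\subseteq K_{j-1}$ thus gives exact triangles
\[tM'\to M'\to M''\to,\qquad tM''\to\cone(u_j^2\colon M'\to M')\to M''\to.\]
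Multiplication by $\eta_{u_j}$ is a null-homotopy of $u_j^2$, so the cone is $M'\oplus M'[1]$. Hence each of $M'$ and $M''$ lies in the thick subcategory generated by the twists of the other. Twisting commutes with restriction to $K$, and two-sided ideals are closed under twists by Lemma \ref{lem:twists}(a). We conclude by taking $j=1,\dots,c$ in turn.
\end{proof}

We will use the following form of Hopkins' theorem, obtained by applying \cite[Theorem 4.4]{CI15} to $k$-linear duals. Let $X$ and $X'$ be dg $\Lambda$-modules, without $G$-grading, which have finite-dimensional cohomology. If the support of $\Ext^\sbull_\Lambda(X,k)$ in the homogeneous spectrum of $S$ is contained in that of $\Ext^\sbull_\Lambda(X',k)$, then $X\in\thick(X')$.

\begin{theorem}\label{thm:twosided}
The Hopf algebra $H$ has finitely generated cohomology, and $\supp^l=\supp^r=:\supp$. The assignment
\[W\longmapsto\{M\mid\supp(M)\subseteq W\}\]
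is a bijection from the specialization-closed subsets of $\Proj R$ to the two-sided ideals of $\stab(H)$. Moreover, $R$ is its own categorical center, and the comparison map $\rho\colon\Spc(\stab(H))\to\Proj R$ of \cite{NVY24} is a homeomorphism.
\end{theorem}
\begin{proof}
The functors $k_a\otimes-$ and $-\otimes k_a$ are twists, and $K\to\Lambda$ is $\Theta$-invariant. So both functors carry \eqref{eq:chi} to the same triangle, placed in $G$-degree $a$. By Lemma \ref{lem:surjective}, it follows that $k_a\otimes r=r\otimes k_a$ for all $r\in R$ and $a\in G$. This says precisely that the categorical center is all of $R$, and that the two actions of $R$ on $\Ext^\sbull_H(M,k_a)$ agree.

Adjunction gives $S$-linear isomorphisms
\begin{equation}\label{eq:adjunction}
\Ext^\sbull_H(M,k_a)\cong\Ext^\sbull_\Lambda(LM,k_a).
\end{equation}
The right-hand side is finitely generated over $S$ since $LM$ has finite-dimensional cohomology. By induction on the length of the second argument, $H$ has finitely generated cohomology. Proposition \ref{prop:support}(a) now gives $\supp^l=\supp^r$. In particular, our assignment takes values in two-sided ideals, and it is injective by Proposition \ref{prop:support}(b).

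Suppose that $\supp(M)\subseteq\supp(M')$ with $M'\neq0$. By \eqref{eq:adjunction} and Hopkins' theorem, $LM$ lies in $\thick(LM')$ once the $G$-gradings are forgotten. As $\Lambda$ is concentrated in $G$-degree $0$, a graded dg $\Lambda$-module is the direct sum of its homogeneous components. Hence $LM$ lies in the thick subcategory generated by the grading shifts of $LM'$. Lemma \ref{lem:sameideal} shows that $M$ lies in the two-sided ideal generated by $M'$. Now let $\catI$ be a two-sided ideal and $W$ the union of the supports of its objects. Since $\Proj R$ is Noetherian, every closed subset of $W$ lies in the support of a single object of $\catI$. Therefore $\catI$ is the ideal assigned to $W$.

By rigidity every two-sided ideal is semiprime, and the primes are the meet-prime elements of the lattice of ideals \cite[Section 4.2]{DDM25}. By the classification, these are the ideals $\catP_\frakq=\{M\mid\frakq\notin\supp(M)\}$ for $\frakq\in\Proj R$. The bijection $\frakq\mapsto\catP_\frakq$ identifies cohomological support with Balmer support, so it is a homeomorphism. By definition, $\rho(\catP_\frakq)$ is generated by the homogeneous $r$ with $\cone(r)\notin\catP_\frakq$. It equals $\frakq$ by Proposition \ref{prop:support}(b).
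\end{proof}

\section{One-sided ideals}\label{sec:onesided}

\subsection{From the cube to the stable category}
We identify a subset $I\subseteq[n]$ with $\sum_{i\in I}\epsilon_i\in G$, so that addition corresponds to the symmetric difference $\triangle$. A finite-dimensional representation $N$ of $Q_n$ becomes an $H$-module $\bigoplus_IN_I$ as follows. We place $N_I$ in degree $I$. The element $x_i$ acts on $N_I$ by the structure map $N_I\to N_{I\cup i}$ if $i\notin I$, and by zero if $i\in I$. The elements $y_i$, $z_i$ and $d$ act by zero.

\begin{definition}
Let $C=A/Ad$. The exact functor $N\mapsto C\otimes N$ induces an exact functor $D^b(Q_n)\to D^b(H)$, and hence an exact functor
\[\Phi\colon D^b(Q_n)\longrightarrow\stab(H).\]
\end{definition}

\begin{lemma}\label{lem:point}
The support of $C$ is the closed point $\frakp$ at which all the $\chi_u$ with $u\neq d$ vanish. Consequently, $\supp(\Phi X)\subseteq\{\frakp\}$ for all $X$.
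\end{lemma}
\begin{proof}
The algebra $A$ is free as a right module over its subalgebra $k[d]/(d^2)$, and $C$ is induced from the trivial module. So
\[\bigoplus_a\Ext^\sbull_H(C,k_a)\cong\bigoplus_a\Ext^\sbull_{k[d]/(d^2)}(k,k_a),\]
which is infinite-dimensional. For $u\neq d$ the triangle \eqref{eq:chi} splits over $k[d]\otimes\bigwedge(\eta_d)$, so $\chi_u$ acts by zero. This proves the first claim. The second holds because the objects supported in $\{\frakp\}$ form a two-sided ideal.
\end{proof}

\subsection{Rank conditions with coefficients}
Rank varieties test a module against square-zero elements of the algebra. We will test against square-zero elements whose coefficients are noncommuting operators.

\begin{definition}
A \emph{coefficient module} is a module $T=\bigoplus_{I\subseteq[n]}T_I$ over the polynomial ring $k[x_1,\dots,x_n]$, possibly of infinite dimension, with $x_iT_I\subseteq T_{I\triangle\{i\}}$. We let $e_i$ act on $T$ as the projection onto the $T_I$ with $i\in I$, and put $g_i=1-2e_i$. The tensor product of two coefficient modules is again one, with the total grading and with $x_i$ acting as $x_i\otimes g_i+1\otimes x_i$.
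\end{definition}

A representation of $Q_n$, viewed as above, is a coefficient module. On any coefficient module we have $x_ie_i+e_ix_i=x_i$, and $x_ie_j=e_jx_i$ for $i\neq j$.

For an $H$-module $M$ and a coefficient module $T$, consider the operator
\[\kappa=d\otimes1+\sum_{i=1}^n(y_i\otimes x_i-z_i\otimes e_i)\qquad\text{on }M\otimes T.\]
It squares to zero. Indeed, write $\omega_i$ for the $i$th term of the sum. Distinct $\omega_i$ anticommute, and the relations of $A$ give
\[\omega_i^2=-z_iy_i\otimes(x_ie_i+e_ix_i)=-z_iy_i\otimes x_i,\qquad(d\otimes1)\omega_i+\omega_i(d\otimes1)=z_iy_i\otimes x_i.\]
Let $E(M,T)$ be the unbounded complex with $M\otimes T$ in every degree and every differential equal to $\kappa$. It is functorial and exact in each variable.

\begin{observation}\label{obs:acyclic}
Let $\kappa$ be a square-zero operator on $W=W'\oplus W''$ whose component $W'\to W''$ is bijective. Then $W=W'\oplus\kappa W'$ and $\kappa$ is injective on $W'$. Hence $\ker\kappa=\on{im}\kappa$.
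\end{observation}

The next lemma contains the asymmetry on which the paper rests. Tensoring on the left with a simple module does not affect $E$, whereas tensoring on the right changes the coefficients.

\begin{lemma}\label{lem:E}
Let $M$ be an $H$-module and $T$ a coefficient module.
\begin{enumerate}
\item If $M$ is projective, then $E(M,T)$ is acyclic.
\item For $a\in G$, we have $E(k_a\otimes M,T)\cong E(M,T)$, naturally in $M$ and $T$.
\item For a finite-dimensional representation $N$ of $Q_n$, we have $E(M\otimes N,T)=E(M,N\otimes T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The complex depends only on the underlying $A$-module, and $A$ is local, so we may take $M=A$. Write $A=A'\oplus A'd$, where $A'$ is the subalgebra generated by the $x_i,y_i,z_i$. The component $A'\otimes T\to A'd\otimes T$ of $\kappa$ is $b\otimes t\mapsto\sigma(b)d\otimes t$, which is bijective. Now apply Observation \ref{obs:acyclic}.

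(b) By Proposition \ref{prop:hopf}, passing from $M$ to $k_a\otimes M$ multiplies the actions of $d$, $y_i$ and $z_i$ by the same sign $(-1)^{a_0}$. So $\kappa$ is multiplied by this sign, which yields an isomorphic complex.

(c) Since $y_i$, $z_i$ and $d$ kill $N$, Proposition \ref{prop:hopf} shows that the differential of $E(M\otimes N,T)$ is $d\otimes1\otimes1$ plus the sum over $i$ of
\[(y_i\otimes x_i-z_i\otimes e_i)\otimes1+(y_i\otimes1)\otimes x_i-(z_i\otimes g_i+2y_i\otimes x_i)\otimes e_i.\]
This expression equals
\[y_i\otimes(x_i\otimes g_i+1\otimes x_i)-z_i\otimes(e_i\otimes1+g_i\otimes e_i),\]
and the two operators in parentheses are the actions of $x_i$ and $e_i$ on $N\otimes T$.
\end{proof}

For $I\subseteq[n]$, write $x_I$, $y_I$ and $z_I$ for the products of the corresponding generators in increasing order. The \emph{total complex} of a coefficient module $T$ is
\[\Tot(T)=\bigoplus_{I\subseteq[n]}y_I\otimes T_I,\qquad\text{with differential }\sum_iy_i\otimes x_i,\]
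where $y_I\otimes T_I$ has cohomological degree $|I|$.

\begin{lemma}\label{lem:tot}
There is a quasi-isomorphism $E(C,T)\to\bigoplus_{m\in\bbZ}\Tot(T)^{\oplus4^n}[m]$, natural in $T$.
\end{lemma}
\begin{proof}
The monomials $b=y_Iz_Jx_{J'}$, for $I,J,J'\subseteq[n]$, form a basis of $C\cong A'$, and $d$ acts on them as the odd derivation $\delta$. In $A'$ we have $\delta(y_i)=z_iy_i$ and $\delta(z_i)=\delta(x_i)=0$. The sign acquired by $\delta$ in passing the $y_j$ with $j<i$ is cancelled by moving $z_i$ back to the front. Therefore $d\cdot b=\sum_{i\in I}z_ib$. For $t\in T_{I'}$ we obtain
\begin{equation}\label{eq:kappaC}
\kappa(b\otimes t)=\sum_{i\notin I}y_ib\otimes x_it+\sum_{i\in I\setminus I'}z_ib\otimes t-\sum_{i\in I'\setminus I}z_ib\otimes t.
\end{equation}
Thus $\kappa$ preserves the set $I\triangle I'$, and $E(C,T)$ is the direct sum of the subcomplexes on which this set is fixed.

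Suppose the fixed set contains an index $i$. Let $W'$ and $W''$ be spanned by those $b\otimes t$ in the subcomplex with $i\notin J$ and $i\in J$, respectively. By \eqref{eq:kappaC}, the component $W'\to W''$ of $\kappa$ sends $b\otimes t$ to $\pm z_ib\otimes t$, so it is bijective. By Observation \ref{obs:acyclic} the subcomplex is acyclic.

On the remaining subcomplex we have $I=I'$, so only the first sum in \eqref{eq:kappaC} survives. For each of the $4^n$ pairs $(J,J')$ we get one copy of $\bigoplus_m\Tot(T)[m]$. The projection onto this subcomplex is the desired map.
\end{proof}

\subsection{Recovering the representation}
For $I\subseteq[n]$, let $T^I$ be the coefficient module which is free over $k[x_1,\dots,x_n]$ on one generator $t_I$ of degree $[n]\setminus I$. For $i\notin I$, define a morphism of coefficient modules
\[T^I\longrightarrow T^{I\cup i},\qquad t_I\longmapsto-x_it_{I\cup i}.\]
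These morphisms form a commutative cube. So for every $H$-module $M$, the assignment $I\mapsto E(M,T^I)$ is a complex of representations of $Q_n$, which we denote by $\Psi M$. It is exact in $M$, so by totalization it extends to an exact functor on $D^b(H)$. By Lemma \ref{lem:E}(a), this functor kills perfect complexes. It therefore descends to an exact functor
\[\Psi\colon\stab(H)\longrightarrow D(Q_n).\]

\begin{proposition}\label{prop:retraction}\hfill
\begin{enumerate}
\item If $\catL$ is a thick subcategory of $D(Q_n)$, then $\Psi^{-1}(\catL)$ is a left ideal of $\stab(H)$.
\item For every $X\in D^b(Q_n)$, we have $\Psi\Phi X\cong\bigoplus_{m\in\bbZ}X^{\oplus4^n}[m]$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The preimage is thick. By Lemma \ref{lem:E}(b), it is closed under tensoring on the left with simple modules.

(b) Let $N$ be a finite-dimensional representation of $Q_n$. By Lemmas \ref{lem:E}(c) and \ref{lem:tot}, we have quasi-isomorphisms
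\[E(C\otimes N,T^I)\longrightarrow\bigoplus_{m\in\bbZ}\Tot(N\otimes T^I)^{\oplus4^n}[m],\]
natural in $N$ and $I$.

Put $F=N\otimes T^I$. The variable $x_i$ acts on $F$ as $1\otimes x_i$ plus an operator which preserves the polynomial degree in $T^I$. Filtering by polynomial degree, we see that $F$ is the free $k[x_1,\dots,x_n]$-module on the subspace $N\otimes t_I$. The Koszul cochain complex $\bigoplus_Jy_J\otimes F$ therefore has cohomology only in its top degree $n$, where the cohomology is $F/\sum_ix_iF\cong N\otimes t_I$. Now $\Tot(F)$ is the direct summand of this complex in which the $F$-factor accompanying $y_J$ has degree $J$. So its only cohomology is the part of $N\otimes t_I$ of degree $[n]$, namely $N_I\otimes t_I$.

It remains to identify the structure maps. Let $i\notin I$ and $v\in N_I$. Since $g_it_{I\cup i}=t_{I\cup i}$, we have
\[x_i\cdot(v\otimes t_{I\cup i})=x_iv\otimes t_{I\cup i}+v\otimes x_it_{I\cup i}.\]
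Hence the image $-v\otimes x_it_{I\cup i}$ of $v\otimes t_I$ has the same cohomology class as $x_iv\otimes t_{I\cup i}$. So the top cohomology of the cube $I\mapsto\Tot(N\otimes T^I)$ is the representation $N$.

Projecting onto the top cohomology, we obtain a quasi-isomorphism of complexes of representations $\Psi(C\otimes N)\to\bigoplus_mN^{\oplus4^n}[m]$, natural in $N$. Applying it to each term of a bounded complex $X$ and totalizing proves the claim.
\end{proof}

\subsection{The embedding theorem}
If $P$ is a poset with at most $n$ elements, we also write $\Phi$ for the composite $\Phi\iota\colon D^b(P)\to\stab(H_n)$.

\begin{theorem}\label{thm:embedding}
Let $P$ be $Q_n$, or a poset with at most $n$ elements. For every object $X$ and collection of objects $\catS$ in $D^b(P)$,
\[\Phi X\in\langle\Phi\catS\rangle_l\iff X\in\thick(\catS).\]
Moreover, $\supp(\Phi X)=\{\frakp\}$ whenever $X\neq0$.
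\end{theorem}
\begin{proof}
By Section \ref{subsec:posets}, we may assume $P=Q_n$. If $X\in\thick(\catS)$, then $\Phi X\in\langle\Phi\catS\rangle_l$ because $\Phi$ is exact.

Conversely, let $\catL$ be the localizing subcategory of $D(Q_n)$ generated by $\catS$. By Proposition \ref{prop:retraction}, $\Psi^{-1}(\catL)$ is a left ideal containing $\Phi\catS$. If $\Phi X\in\langle\Phi\catS\rangle_l$, then $\catL$ contains $\Psi\Phi X$, and hence its direct summand $X$. Since $X$ is compact, it lies in $\thick(\catS)$.

Taking $\catS$ to be empty shows that $\Phi X\neq0$ for $X\neq0$. The last statement now follows from Lemma \ref{lem:point} and Proposition \ref{prop:support}(a).
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{There is no classifying space}
Let $N_1$ and $N_2$ be the simple representations of $Q_n$ at $\emptyset$ and at $\{1\}$. Let $N_3$ have the value $k$ at these two vertices, joined by the identity map, and vanish elsewhere. We have an exact sequence $0\to N_2\to N_3\to N_1\to0$.

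\begin{corollary}\label{cor:nondistributive}
For every $n\geq1$, the lattice of left ideals of $\stab(H_n)$ is not distributive. Distributivity already fails among the left ideals supported at $\frakp$.
\end{corollary}
\begin{proof}
Put $\catI_j=\langle\Phi N_j\rangle_l$. The exact sequence gives $\catI_3\subseteq\catI_1\vee\catI_2$, so distributivity would imply
\begin{equation}\label{eq:distributive}
\catI_3=(\catI_3\cap\catI_1)\vee(\catI_3\cap\catI_2).
\end{equation}
Let $\catL_j$ be the localizing subcategory of $D(Q_n)$ generated by $N_j$. By Proposition \ref{prop:retraction}, we have $\Psi(\catI_j)\subseteq\catL_j$.

Every $X\in\catL_3$ is acyclic away from $\emptyset$ and $\{1\}$, and $X_\emptyset\to X_{\{1\}}$ is a quasi-isomorphism. Objects of $\catL_1$ are acyclic at $\{1\}$, and objects of $\catL_2$ are acyclic at $\emptyset$. Hence $\catL_3\cap\catL_1=\catL_3\cap\catL_2=0$. The left ideal $\Psi^{-1}(0)$ therefore contains the right-hand side of \eqref{eq:distributive}. It does not contain the left-hand side, since $\Psi\Phi N_3\neq0$.
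\end{proof}

The open, the Thomason, and the specialization-closed subsets of a topological space always form distributive lattices. This completes the proof of Theorem \ref{thm:B}.

\subsection{The tensor product property}
In the counterexamples to the tensor product property found in \cite{BW14,PW18}, tensoring with a simple module moves supports, so that the support of a tensor product need not be contained in the intersection of the supports. For $H_n$, Theorem \ref{thm:twosided} gives $\supp(M\otimes M')\subseteq\supp(M)\cap\supp(M')$ for all $M$ and $M'$, and support classifies the two-sided ideals. Equality fails nonetheless.

\begin{corollary}\label{cor:tpp}
There are $H_n$-modules $M$ and $M'$ with $\supp(M)=\supp(M')=\{\frakp\}$ such that $M\otimes M'$ is projective.
\end{corollary}
\begin{proof}
Take $M=C\otimes N_3$, and let $M'$ be the dual of $C$ for which $-\otimes M'$ is right adjoint to $-\otimes C$. By rigidity $M'$ and $C$ generate the same two-sided ideal. So both $M$ and $M'$ have support $\{\frakp\}$.

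The differential of $E(C,N_3)$ is the action of $d$ on $M$. Since $\Tot(N_3)$ is acyclic, Lemma \ref{lem:tot} shows that $M$ is free over $k[d]/(d^2)$. As $k_a\otimes C$ is induced from this subalgebra, for every $a\in G$ we have
\[\Ext^1_H(k_a,M\otimes M')\cong\Ext^1_H(k_a\otimes C,M)\cong\Ext^1_{k[d]/(d^2)}(k_a,M)=0.\]
Thus $M\otimes M'$ is injective, and hence projective.
\end{proof}

\begin{remark}
For $n=1$, this $M$ is the module promised in the introduction. It is free over $k[d]/(d^2)$. On the other hand, the action of $d-z_1$ on $M$ is the differential of $E(C,N_3\otimes N_2)$, and $\Tot(N_3\otimes N_2)$ has zero differential. So $M$ is not free over the subalgebra generated by $d-z_1$.
\end{remark}

\subsection{The word problem}
We finish by proving Theorem \ref{thm:C}. By the Novikov--Boone theorem \cite{Nov55,Boo59}, there is a finitely presented group $\Pi_0$ for which no algorithm decides whether a word $v$ in the generators represents the identity. Let $\Pi=\Pi_0*\langle s\rangle$ be its free product with an infinite cyclic group. To a word $v$ we associate
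\[w=vsv^{-1}s^{-1}\in\Pi.\]
If $v=1$ in $\Pi_0$, then $w=1$. Otherwise $w$ has infinite order, by the normal form theorem for free products.

Let $P$ be the face poset of a finite connected simplicial complex with fundamental group $\Pi$, and fix $p_0\in P$. Inverting all the arrows of $P$ yields its fundamental groupoid, in which $p_0$ has automorphism group $\Pi$. Choose, once and for all, a closed zigzag at $p_0$ representing each generator of $\Pi$. By concatenating these and their reverses, we compute from $v$ a zigzag
\[p_0\leq q_1\geq p_1\leq q_2\geq\dots\leq q_{2m}\geq p_{2m},\qquad p_m=p_{2m}=p_0,\]
each half of which represents $w$. Let $\alpha_j$ denote the inclusion of the $j$th summand of $\bigoplus_{j=0}^{2m}F_{p_j}$, and define
\[\varphi_v\colon F_{p_0}\oplus\bigoplus_{j=1}^{2m}F_{q_j}\longrightarrow\bigoplus_{j=0}^{2m}F_{p_j}\]
to be $\alpha_0-\alpha_m+\alpha_{2m}$ on $F_{p_0}$, and $\alpha_{j-1}-\alpha_j$ on $F_{q_j}\subseteq F_{p_{j-1}}\cap F_{p_j}$. In $D^b(P)$, put
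\[X_v=\cone(\varphi_v),\qquad Z=\bigoplus_{p<q}F_p/F_q.\]

\begin{observation}\label{obs:transport}
Let $\mathcal F$ be an additive functor on the finitely generated projective representations which inverts every inclusion $F_q\subseteq F_p$. Then $p\mapsto\mathcal F(F_p)$ factors through the fundamental groupoid, so transport along $w$ defines an automorphism $w_*$ of $\mathcal F(F_{p_0})$. The restriction of $\mathcal F(\varphi_v)$ to the summands $\mathcal F(F_{q_j})$ is a split monomorphism. Its cokernel is $\mathcal F(F_{p_0})$, to which the $j$th summand of the target maps by transport along the zigzag. Consequently, $\mathcal F(\varphi_v)$ is invertible if and only if $1-w_*+w_*^2$ is invertible.
\end{observation}

\begin{lemma}\label{lem:wordproblem}
We have $X_v\in\thick(Z)$ if and only if $v=1$ in $\Pi_0$.
\end{lemma}
\begin{proof}
Suppose $v=1$. Apply Observation \ref{obs:transport} to the quotient functor to $D^b(P)/\thick(Z)$. Here $w_*$ is the identity, so $\varphi_v$ becomes invertible in the quotient. That is, $X_v\in\thick(Z)$.

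Suppose $v\neq1$. Let $V$ be the representation of $P$ with invertible structure maps which corresponds to the regular representation $k\Pi$. The functor $\Hom(-,V)$ inverts the inclusions $F_q\subseteq F_p$, so $\RHom(-,V)$ vanishes on $\thick(Z)$. As $w$ has infinite order, $k\Pi$ is a nonzero free module over the Laurent polynomial ring $k[w^{\pm1}]$. Neither $1-w+w^2$ nor $1-w^{-1}+w^{-2}$ is a unit in this ring. By Observation \ref{obs:transport}, applied in the opposite of the category of vector spaces, $\Hom(\varphi_v,V)$ is not invertible. So $\RHom(X_v,V)\neq0$, and $X_v\notin\thick(Z)$.
\end{proof}

\begin{theorem}\label{thm:undecidable}
Let $n$ be the number of elements of $P$, and let $k$ be any field. There is an $H_n$-module $Y$ with $\supp(Y)=\{\frakp\}$, and an algorithm which computes from each word $v$ an $H_n$-module $M_v$, given by matrices over the prime field, such that $\supp(M_v)=\{\frakp\}$ and
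\[M_v\in\langle Y\rangle_l\iff\langle M_v\rangle_l=\langle Y\rangle_l\iff v=1\text{ in }\Pi_0.\]
In particular, neither of the first two conditions is decidable.
\end{theorem}
\begin{proof}
The object $\iota Z$ is a nonzero representation of $Q_n$, being a sum of cones of proper inclusions of projectives. The object $\iota X_v$ is also a representation. Indeed, $\iota\varphi_v$ is the restriction of a map between sums of constant representations, given by a square matrix of integers. This matrix is invertible over $k$, by Observation \ref{obs:transport} applied to the functor sending every $F_p$ to $k$ and every inclusion to the identity. So $\iota\varphi_v$ is injective, and $\iota X_v$ is its cokernel $N_v$.

Put
\[Y=C\otimes\iota Z,\qquad M_v=Y\oplus(C\otimes N_v).\]
The representation $N_v$ is computed from $v$ by linear algebra over the prime field. The matrices of $M_v$ are then given by Proposition \ref{prop:hopf}. In $\stab(H_n)$ we have $Y=\Phi Z$ and $M_v=\Phi(Z\oplus X_v)$, so both have support $\{\frakp\}$. The first two conditions are equivalent because $Y$ is a summand of $M_v$. By Theorem \ref{thm:embedding} they hold if and only if $X_v\in\thick(Z)$, and by Lemma \ref{lem:wordproblem} this happens if and only if $v=1$.
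\end{proof}

\begin{remark}
By Theorem \ref{thm:twosided}, the module $Y$ and all the modules $M_v$ generate one and the same two-sided ideal, which is a minimal nonzero one. The undecidability is therefore invisible both to cohomological support and to the noncommutative Balmer spectrum.
\end{remark}

\end{document}
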